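\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lt}[1]{\mathsf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Symplectic Grassmannians and universality]{Iwahori degenerations of symplectic Grassmannians and universality}
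\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flat limit of a symplectic Grassmannian inside the cyclic quiver degeneration of the ambient Grassmannian. In the Lagrangian case this gives the Siegel local model, whose singularities are mild. For general isotropic subspaces we prove a universality theorem. First, we show that the total spaces contain all toric singularities and all singularities of universal families of sparse polynomial systems. Second, we realize the cohomology of any projective variety as their local intersection cohomology. Third, we count the components of multiplicity one of the special fiber and show that all other multiplicities occur. Lastly, we extend the universality theorem to orthogonal Grassmannians and two-step flag varieties. We also disprove a conjecture of Feigin, Lanini, Micheli and P\"utz on the closures of symplectic cells.
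\end{abstract}

\maketitle

\section{Introduction}
The Grassmannian $\Gr(k,N)$ degenerates to the juggling variety $X(k,N)$, a quiver Grassmannian for the equioriented cycle \cite{FLP22}. The total space of this degeneration is the Iwahori local model for $GL_N$. By a theorem of G\"ortz \cite{Go01} it is flat, and its special fiber is a reduced union of affine Schubert varieties. The same holds for Lagrangian Grassmannians \cite{Go03}. More generally, the local models which degenerate cominuscule flag varieties are normal and Cohen--Macaulay, and their special fibers are reduced and consist of finitely many Iwahori orbits (see \cite{PRS13,Zh14,HSY26}).

Feigin, Lanini, Micheli and P\"utz \cite{FLMP24} proposed to carry this picture over to all symplectic Grassmannians $\Gr(k,2n)^{sp}$. They imposed isotropy conditions on the family above and obtained a special fiber $X(k,2n)^{sp}$ with an action of a degenerate symplectic group $G^{sp}$. They conjectured that their family is flat, and that the closure order on its cells is induced from type $A$. Micheli \cite{Mi25} proved the second conjecture for $k=n$.

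In the theory of local models a failure of flatness is repaired by passing to the closure of the generic fiber. We denote by $\X(k,2n)\to\bA^1$ the closure of $\Gr(k,2n)^{sp}\times\bC^*$ in the local model for $GL_{2n}$. Whatever equations one imposes there, a flat family with these general fibers must be $\X(k,2n)$. So the basic question is whether $\X(k,2n)$ behaves like a local model. We show that it is very far from doing so. As in \cite{Va06}, we consider singularities up to smooth morphisms.

\begin{theoremA}[Theorem~\ref{thm:universality}]\label{A}
Let $U$ be an affine toric variety, not necessarily normal, and let $m_{\nu i}$ be finitely many monomials which are regular on $U$. Let $Z$ be the closure of the set of pairs $(u,y)$, with $u$ in the open torus, such that
\[
\sum_i y_{\nu i}\,m_{\nu i}(u)=0,\qquad \nu=1,\dots,r .
\]
Then there are $k,n$ such that every singularity of $Z$ occurs on $\X(k,2n)$. For $r=0$, that is for $Z=U$, one can arrange that the special fiber corresponds to the divisor of any prescribed sufficiently divisible monomial.
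\end{theoremA}

In particular $\X(k,2n)$ is in general neither normal nor Cohen--Macaulay. Since the coefficients $y$ may take any value, Theorem~\ref{A} also produces arbitrary varieties.

\begin{theoremA}[Theorem~\ref{thm:varieties}]\label{B}
For every projective variety $W$ there are $k,n$ and a point of $\X(k,2n)$ whose local intersection cohomology is isomorphic to $H^*(W,\bQ)$ as a graded mixed Hodge structure. For suitable $k,n$ the group $G^{sp}$ has infinitely many orbits on $X(k,2n)^{sp}$.
\end{theoremA}

The expected number of components of the special fiber is the Euler characteristic $2^k\binom nk$ of $\Gr(k,2n)^{sp}$. This number counts only some of them.

\begin{theoremA}[Theorem~\ref{thm:components}, Corollary~\ref{cor:multiplicities}]\label{C}
The special fiber of $\X(k,2n)$ has exactly $2^k\binom nk$ components of multiplicity one. If $3\le k<n$, it also has a component of multiplicity two, and so does the special fiber of every proper birational modification of $\X(k,2n)$. As $k$ and $n$ vary, every positive integer occurs as a multiplicity.
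\end{theoremA}

Thus Theorems~1 and~2 of \cite{FLMP24}, in the form stated in its arXiv version, do not hold in general. Theorem~\ref{C} also explains the numerical data of \cite[Appendix~A]{FLMP24}, which show $33$ top dimensional cells in $X(3,8)^{sp}$ instead of $32$. The conjecture on the closure order fails already for $X(2,6)^{sp}$ (Proposition~\ref{prop:order}). Universality is not special to type $C$: Theorem~\ref{A} holds as well for orthogonal Grassmannians and for two-step flag varieties of $GL_N$ (Theorem~\ref{thm:other}).

The proofs rest on explicit charts. Suppose that a point of $X(k,2n)$ is a direct sum of $k$ representations of dimension vector $(1,\dots,1)$, whose sets of zero arrows do not cross. Near such a point the local model is toric up to a smooth factor, and isotropy becomes one linear equation with monomial coefficients for each pair of summands. The monomials are read off from the way one set of zero arrows interlaces the mirror image of the other. We then build interlacing patterns which encode a given system.

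Encoding equations by elementary configurations is an idea of Mn\"ev \cite{Mn88}, developed in algebraic geometry by Lafforgue \cite{La03} and Vakil \cite{Va06}. Universality for toric singularities was proved for spaces of logarithmic maps in \cite{CNS22}, and Reineke \cite{Re13} realized every projective variety as a quiver Grassmannian for a wild quiver. Here the quiver is a cycle, and the only parameters are $k$ and $n$. Our families are Mustafin degenerations in the sense of \cite{Ha14}, or isotropic versions of them, attached to a single alcove. Mustafin degenerations of projective spaces always have reduced special fiber \cite{CHSW11}. A representation theoretic approach to degenerations of type $A$ flag varieties is given in \cite{Fe25}.

Let us mention two further questions. First, the coefficients $y$ in Theorem~\ref{A} are variables, so we do not obtain every singularity defined over $\bQ$. We do not know whether Murphy's law holds for $\X(k,2n)$ in the full sense of \cite{Va06}. Second, one can ask for which flag varieties of exceptional groups the analogous special fiber is reduced.

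The paper is organized in the following way. Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:charts} we construct the charts, and in Section~\ref{sec:components} we study components and cells. Section~\ref{sec:universality} proves the universality theorem and its consequences. Appendix~\ref{sec:appendix} lists the combinatorial data used in that proof.

\section{Background}\label{sec:background}
\subsection{The juggling family}
We work over $\bC$ and use the following notation:
\begin{itemize}
\item $N=2n$, and $\bZ_N$ is identified with $\{0,\dots,N-1\}$;
\item $\bar j=N-1-j$ for $j\in\bZ_N$, and $\bar b=\{\bar j: j\in b\}$ for $b\subseteq\bZ_N$;
\item $e_1,\dots,e_N$ is the standard basis of $\bC^N$, with symplectic form $(e_i,e_j)=(-1)^{i+1}\delta_{i+j,N+1}$;
\item $\tau_z(e_j)=e_{j+1}$ for $j<N$, and $\tau_z(e_N)=ze_1$.
\end{itemize}
Thus $\tau_z^N=z$ and $(\tau_zv,w)=-(v,\tau_zw)$. Let $U(z)$ be the representation of the cyclic quiver on $\bZ_N$ with $\bC^N$ at each vertex and $\tau_z$ on each arrow $i\to i+1$. Its quiver Grassmannians form the scheme
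\[
\Y(k,N)=\{((V_i),z)\in\Gr(k,N)^{\bZ_N}\times\bA^1 : \tau_zV_i\subseteq V_{i+1}\text{ for all }i\}.
\]
The fiber over $z\ne0$ is identified with $\Gr(k,N)$ by $V_0$. The fiber over $0$ is $X(k,N)$.

A \emph{juggling pattern} $\J=(J_i)_{i\in\bZ_N}$ consists of $k$-subsets of $\{1,\dots,N\}$ such that $j\in J_i$ and $j<N$ imply $j+1\in J_{i+1}$. It defines a coordinate point $p_\J\in X(k,N)$. Let $c\in\bC^*$ act on $\Y(k,N)$ by $e_j\mapsto c^je_j$ and $z\mapsto c^{-N}z$. The cell $C_\J\subset X(k,N)$ is the set of points with limit $p_\J$ as $c\to0$.

On $C_\J$ the map $V_i\to V_{i+1}$ fails to be invertible exactly when $N\in J_i$. The $kN$ entries of $\J$ split into strings of length at most $N$, one ending at each such $i$. So there are at least $k$ such $i$. We call $\J$ \emph{maximal} if there are exactly $k$. A maximal pattern is determined by these $k$ arrows, hence its cell is open.

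\subsection{The main object}
\begin{dfn}
For $k\le n$, the variety $\X=\X(k,2n)$ is the closure in $\Y(k,N)$ of the locus where $z\neq0$ and $V_0$ is isotropic. We write $\X_0$ for its scheme theoretic fiber over $z=0$.
\end{dfn}

The variety $X(k,2n)^{sp}\subset X(k,2n)$ of \cite{FLMP24} is defined by $(V_i,V_{-i})=0$ for all $i$. These conditions hold on $\X$, so $X(k,2n)^{sp}$ contains the support of $\X_0$. A pattern $\J$ is \emph{symplectic} if $p_\J\in X(k,2n)^{sp}$, and $C_\J^{sp}=C_\J\cap X(k,2n)^{sp}$. The group $G^{sp}$ consists of the automorphisms $(A_i)$ of $U(0)$ with $(A_iv,A_{-i}w)=(v,w)$. The action of $\bC^*$ rescales the form, so it preserves $\X$.

\subsection{Sparse systems}
\emph{Smooth equivalence} is the equivalence relation on pointed varieties generated by smooth morphisms. A singularity \emph{occurs} on a variety if it is smoothly equivalent to one of its points. For varieties with a given Cartier divisor, we ask the morphisms to pull back one divisor to the other. We will often use that the inverse image under a smooth morphism commutes with taking the reduced closure of a locally closed subset.

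Let $S$ be a finitely generated submonoid of a lattice. Let $S^{gp}$ be the group it generates, and put $U_S=\Spec\bC[S]$ and $T_S=\Spec\bC[S^{gp}]$. We write $\alpha\preceq\beta$ if $\beta-\alpha\in S$.

\begin{dfn}
A \emph{sparse system} on $S$ is a family of elements $\alpha_{\nu i}\in S$, where $1\le\nu\le r$ and $1\le i\le p_\nu$, with $r\ge 0$ and $p_\nu\ge1$. Its \emph{universal family} $Z$ is the closure in $U_S\times\bA^{p_1+\dots+p_r}$ of
\[
\Big\{(u,y): u\in T_S,\ \sum_i y_{\nu i}u^{\alpha_{\nu i}}=0\text{ for all }\nu\Big\}.
\]
\end{dfn}
The displayed set is a vector bundle over $T_S$, so $Z$ is irreducible.

\section{Local charts}\label{sec:charts}
\subsection{Frames}
We start with the usual passage from a local model to matrix equations \cite{Go01,Fa01}. Let $\R$ be the scheme of tuples $(\phi,z)$, where $\phi=(\phi_i)_{i\in\bZ_N}$ are $k\times k$ matrices with $\phi_{i+N-1}\cdots\phi_{i}=z$ for all $i$. The group $GL_k^N$ acts on $\R$ by change of basis. For covectors $\xi=(\xi_i)_{i\in\bZ_N}$ on $\bC^k$ put
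\begin{equation}\label{eq:iota}
\iota_i=\sum_{d=0}^{N-1}e_{N-d}\;\xi_{i+d}\,\phi_{i+d-1}\cdots\phi_i\ \colon\ \bC^k\to\bC^N .
\end{equation}
Then $\tau_z\iota_i=\iota_{i+1}\phi_i$. Conversely, every morphism $\iota$ from $\phi$ to $U(z)$ has this form, with $\xi_i$ the last row of $\iota_i$. Hence the open subscheme of $\R\times\bA^{kN}$ where all $\iota_i$ are injective is the $GL_k^N$-torsor of frames over $\Y(k,N)$. The space $V_0$ is isotropic if and only if
\begin{equation}\label{eq:isotropy}
\sum_{j=0}^{N-1}(-1)^j\,(\xi_j\phi_{j-1}\cdots\phi_0)\otimes(\xi_{\bar j}\,\phi_{\bar j-1}\cdots\phi_0)=0 .
\end{equation}

\subsection{Noncrossing configurations}
\begin{dfn}
A \emph{configuration} $\B=(b_1,\dots,b_k)$ consists of disjoint nonempty subsets of $\bZ_N$, called blocks, which are pairwise noncrossing. This means that no four points in cyclic order lie alternately in two different blocks. We put
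\[
D_\B=\Big\{\big((a_j)_{j\in b_1\cup\dots\cup b_k},z\big): \prod_{j\in b_s}a_j=z\ \text{ for } s=1,\dots,k\Big\}.
\]
\end{dfn}
We embed $D_\B$ in $\R$ by taking $\phi_j$ diagonal, with $s$-th entry $a_j$ if $j\in b_s$ and $1$ otherwise. The locus $z\ne0$ in $D_\B$ is a torus $T_\B$. The next lemma is a Luna slice argument. It is a geometric counterpart of the description of direct sums of positroids by noncrossing partitions \cite{ARW16}.

\begin{lem}\label{lem:slice}
The action map $GL_k^N\times D_\B\to\R$ is smooth at $(1,0)$.
\end{lem}
\begin{proof}
The origin of $D_\B$ is a module $E=E_1\oplus\dots\oplus E_k$ over the path algebra of the cycle modulo the paths of length $N$. We first show that $\Ext^1(E_s,E_t)=0$ over this algebra for $s\ne t$.

For $0<j-i\le N$, let $M(i,j]$ be the uniserial module with basis vectors at the vertices $i+1,\dots,j$. Then $E_s$ is the sum of the $M(i,j]$ over cyclically consecutive $i,j\in b_s$. The projective cover of $M(i,j]$ is $M(i,i+N]$, with kernel $M(j,i+N]$. A nonzero map from this kernel to $M(i',j']$ exists only if $i'\le j<j'\le i+N$, after shifting $i',j'$ by a multiple of $N$. It extends to the projective cover if $i'\le i$. So a nonzero $\Ext^1$ forces $i<i'\le j<j'\le i+N$. For $i,j\in b_s$ and $i',j'\in b_t$ these inequalities would be strict, and the blocks would cross.

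Let $T_0\subset GL_k^N$ be the torus of constant tuples of diagonal matrices. It fixes $E$. In the vector space $\mathbb V$ of all tuples $(\phi,z)$, the tangent space to the orbit of $E$ consists of the tuples $((g_{j+1}\phi_j-\phi_jg_j)_j,0)$. Its $T_0$-fixed part consists of all diagonal tuples with $z=0$ whose $s$-th entry vanishes at each $j\in b_s$. So it has a $T_0$-stable complement $\mathbb W$ whose fixed part is the coordinate space of the $a_j$ and $z$.

The map $GL_k^N\times(E+\mathbb W)\to\mathbb V$ is smooth at $(1,E)$. Hence so is its base change $GL_k^N\times D'\to\R$, where $D'=(E+\mathbb W)\cap\R$. The fixed scheme of $T_0$ in $D'$ is $D_\B$. The sum of the nonzero weight spaces of the tangent space $T_ED'$ is $\bigoplus_{s\ne t}\Ext^1(E_s,E_t)=0$. Therefore $D'=D_\B$ near $E$.
\end{proof}

\subsection{The isotropy equations}
Write $\xi_j=(\xi_j^1,\dots,\xi_j^k)$. The tensor \eqref{eq:isotropy} is skew. Over $D_\B$, its entry for $s<t$ is
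\begin{equation}\label{eq:st}
\sum_{j\in\bZ_N}(-1)^j\,m^{st}_j\,\xi_j^s\xi_{\bar j}^t,\qquad
m^{st}_j=\prod_{i\in b_s,\ i<j}a_i\prod_{i\in\bar b_t,\ i>j}a_{\bar i}.
\end{equation}
In passing from $j$ to $j+1$, the monomial $m_j^{st}$ is multiplied by $a_j$ if $j\in b_s$, and divided by $a_{\overline{j+1}}$ if $j+1\in\bar b_t$. Both full products equal $z$, so this rule also holds in passing from $N-1$ to $0$.

\begin{dfn}
Let $j\in b_s$, and let $i$ be the cyclically preceding element of $b_s$, with $i=j-N$ if $b_s=\{j\}$. We call $j$ a \emph{corner} of $(s,t)$ if the arc $(i,j]$ meets $\bar b_t$. A corner is \emph{shared} if it lies in $\bar b_t$.
\end{dfn}
Every pair has a corner, and every element of $b_s\cap\bar b_t$ is a corner.

\begin{lem}\label{lem:corners}
Each $m_l^{st}$ is the product of $m_j^{st}$, for some corner $j$, and a monomial in the $a_i$.
\end{lem}
\begin{proof}
Let $l$ lie between the consecutive corners $j$ and $j^+$, and let $i$ be the last element of $b_s$ in $[j,j^+)$. The arc $(j,i]$ does not meet $\bar b_t$. If $l\le i$, no division occurs between $j$ and $l$, so $m_j^{st}$ divides $m_l^{st}$. If $l>i$, no multiplication occurs between $l$ and $j^+$, so $m_{j^+}^{st}$ divides $m_l^{st}$.
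\end{proof}

We introduce a variable $y_j^{st}$ for each $s<t$ and each corner $j$ of $(s,t)$. Let $Z_\B$ be the closure, in the product of $D_\B$ and the affine space of these variables, of the locus
\begin{equation}\label{eq:ZB}
a\in T_\B,\qquad \sum_{j\text{ corner of }(s,t)}m_j^{st}\,y_j^{st}=0\quad\text{for all }s<t.
\end{equation}

\begin{prop}\label{prop:chart}
Assume that
\begin{equation}\label{eq:star}
b_1\cup\dots\cup b_{k-1}\text{ contains no pair }\{j,\bar j\}.
\end{equation}
Let $(a,\eta)\in Z_\B$ be a point with $z=0$ such that $\eta_j^{st}\ne0$ at all shared corners. Then $(a,\eta)$ is smoothly equivalent to a point of $\X(k,2n)$, compatibly with the divisors $z=0$.
\end{prop}
\begin{proof}
The torus $T_\B$ acts on $Z_\B$, scaling $y_j^{st}$ by the inverse of $m_j^{st}$. It has a cocharacter with positive weights on all $a_j$. So we may assume that $a$ is close to $0$, and hence that the map of Lemma~\ref{lem:slice} is smooth at $(1,a)$.

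By Lemma~\ref{lem:corners} we can write \eqref{eq:st} as a sum $\sum_j m_j^{st}y_j^{st}(a,\xi)$ over the corners. Here $y_j^{st}(a,\xi)$ is $(-1)^j\xi_j^s\xi_{\bar j}^t$ plus a combination, with coefficients in $\bC[D_\B]$, of products $\xi_l^s\xi_{\bar l}^t$ in which $l$ is not a corner. We claim that the map
\[
\psi\colon(a,\xi)\longmapsto(a,y(a,\xi))
\]
of affine spaces over $D_\B$ has a section.

Given $\eta$, define $\xi=\sigma(\eta)$ as follows. Put $\xi^t_{\bar j}=(-1)^j\eta_j^{st}$ for each corner $j$ of $(s,t)$. Among the remaining coordinates put $\xi_j^s=1$ for $j\in b_s$, and let all others be zero. Suppose that $s<t$ and $\xi_l^s\xi_{\bar l}^t\neq0$. Since $\xi_l^s\ne0$, either $l\in b_s$, or $\bar l\in b_q$ for some $q<s$. In the second case \eqref{eq:star} shows that $\xi^q_{\bar l}$ is the only nonzero coordinate of $\xi_{\bar l}$, a contradiction. So $l\in b_s$, and $\xi_l^s=1$ by \eqref{eq:star}. Now $\xi_{\bar l}^t\ne0$ implies that $l$ is a corner of $(s,t)$. It follows that $y(a,\sigma(\eta))=\eta$ identically. This proves the claim, and shows that $\psi$ is smooth along the section.

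Next we check that $\iota$ is injective at $(a,\sigma(\eta))$. The representation $\phi$ given by $a$ is nilpotent. Its socle is spanned by the $s$-th basis vectors at the vertices $j\in b_s$ with $a_j=0$, and these vertices are distinct. By the assumption on shared corners, $\xi_j^s\ne0$ for all $j\in b_s$. So $\iota$ is injective on the socle, hence injective.

Therefore $GL_k^N\times D_\B\times\bA^{kN}$ maps smoothly, near $(1,a,\sigma(\eta))$, both to $\Y(k,N)$ and to the ambient space of $Z_\B$. The two maps preserve $z$. The locus defining $\X$ and the locus \eqref{eq:ZB} have the same inverse image, and so do their closures.
\end{proof}

\section{Components and cells}\label{sec:components}
\subsection{Components of the special fiber}
\begin{prop}\label{prop:one}
The scheme $\X_0$ has exactly $2^k\binom nk$ irreducible components of multiplicity one.
\end{prop}
\begin{proof}
A maximal pattern $\J$ is determined by $J_0=\{N-i: N\in J_i\}$, and $p_\J$ is a subrepresentation of $U(z)$ for all $z$. So $p_\J\in\X_0$ if and only if $J_0$ spans an isotropic subspace. There are $2^k\binom nk$ such patterns. For each of them, the singletons $\{i\}$ with $N\in J_i$ form a configuration satisfying \eqref{eq:star}. Each pair has one corner, which is not shared, so $Z_\B=\bA^1$. The point of $\X$ constructed in Proposition~\ref{prop:chart} is $p_\J$. Hence $p_\J$ is a smooth point of $\X_0$. It lies on a unique component, which has multiplicity one. These components are distinct because maximal cells are open and disjoint.

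Conversely, let $C$ be a component of multiplicity one. The flat map $\X\to\bA^1$ is smooth at a general point $x\in C$. So $x$ lifts to direct summands $V_i\subset\bC[[z]]^N$ with $\tau_zV_i\subseteq V_{i+1}$. As $\tau_z^{-1}(V_{i+1})=V_i$, the module $V_{i+1}/\tau_zV_i$ embeds in the cokernel of $\tau_z$ and has length at most one. These $N$ lengths add up to the length $k$ of $V_0/zV_0$. So exactly $k$ arrows are not invertible at $x$, and $x$ lies in a maximal cell $C_\J$. Since $C$ is stable under $\bC^*$, it contains $p_\J$.
\end{proof}

\begin{prop}\label{prop:two}
Let $3\le k<n$. Then $\X(k,2n)$ has a smooth point at which $\X_0$ is twice a smooth divisor.
\end{prop}
\begin{proof}
Take the $k-3$ singletons $\{4\},\dots,\{k\}$, followed by the blocks
\[
\{1,3\},\qquad\{\bar2,\bar0\},\qquad\{0,\bar3\}.
\]
This is a configuration satisfying \eqref{eq:star}. A pair involving a singleton has one corner, and its equation is $y=0$. The other three pairs have two corners each:
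\[
\begin{array}{c|c|c|c}
b_s&b_t&\text{corners}&\text{ratio of the two monomials}\\\hline
\{1,3\}&\{\bar2,\bar0\}&1,\ 3&a_1/a_{\bar2}\\
\{1,3\}&\{0,\bar3\}&1,\ 3&a_1/a_{\bar3}\\
\{\bar2,\bar0\}&\{0,\bar3\}&\bar2,\ \bar0&a_{\bar2}/a_0
\end{array}
\]
Consider the open subset of $Z_\B$ where the corresponding six variables $y$ are invertible. There $a_{\bar2}$, $a_1$ and $a_{\bar3}$ equal $a_0$ up to signs and Laurent monomials in $y$. The relations $z=a_0a_{\bar3}=a_1a_3=a_{\bar2}a_{\bar0}$ give the same for $a_3$ and $a_{\bar0}$. As $\dim Z_\B=7$, this open subset is $\bA^1\times(\bC^*)^6$, and $z$ is $a_0^2$ times a unit. Now apply Proposition~\ref{prop:chart}.
\end{proof}

\begin{thm}\label{thm:components}
The special fiber of $\X(k,2n)$ has exactly $2^k\binom nk$ components of multiplicity one. If $3\le k<n$ and $\X'\to\X(k,2n)$ is a proper birational morphism of varieties, then the special fiber of $\X'$ has a component of multiplicity two and more than $2^k\binom nk$ components.
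\end{thm}
\begin{proof}
The variety $\X$ is regular at the generic points of the components found in Propositions~\ref{prop:one} and~\ref{prop:two}. A proper birational morphism is an isomorphism over regular points of codimension one.
\end{proof}

\begin{rem}
For $3\le k<n$ it follows that the reduced variety $X(k,2n)^{sp}$ is not the flat limit of $\Gr(k,2n)^{sp}$. It also cannot have both the dimension of $\Gr(k,2n)^{sp}$ and only $2^k\binom nk$ components.
\end{rem}

\subsection{Closures of symplectic cells}
The conjecture of \cite[Section~4.3]{FLMP24} states that $p_\J\in\overline{C_{\J'}}$ implies $p_\J\in\overline{C_{\J'}^{sp}}$ for symplectic $\J$ and $\J'$.

\begin{prop}\label{prop:order}
This implication fails in $X(2,6)^{sp}$.
\end{prop}
\begin{proof}
Write $ij$ for $\{i,j\}$ and list patterns as $(J_0,\dots,J_5)$. The patterns
\[
\J=(26,36,46,35,46,56),\qquad \J'=(24,35,46,15,26,13)
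\]
are symplectic. We have $J_i\ge J'_i$ entry by entry, so $p_\J\in\overline{C_{\J'}}$ by \cite[Corollary~4.7]{FLP23}.

A point of $C^{sp}_{\J'}$ contains vectors $v=e_1+v_2e_2+\dots\in V_3$ and $w=e_1+w_2e_2+\dots\in V_5$. The isotropy of $V_0$ gives $0=(\tau_0w,\tau_0^3v)=w_2-v_2$. Hence $\tau_0^4v=\tau_0^4w$, and $V_1\cap V_3\cap\langle e_5,e_6\rangle\ne0$. This condition is closed, and it fails at $p_\J$.
\end{proof}

\section{Universality}\label{sec:universality}
\subsection{Diagrams}
\begin{dfn}
A \emph{diagram} is a word whose letters are colored blue or red and partitioned into blocks of one color, so that blocks of the same color do not cross.
\end{dfn}
A diagram with $k$ blocks and with letters in positions $0,\dots,n-1$ defines a configuration $\B$ in $\bZ_{2n}$. A blue letter in position $j$ gives the point $j$, a red one gives the point $\bar j$, and the blue blocks are listed first. Condition \eqref{eq:star} holds, and no corner is shared. The character lattice $\Lambda$ of $T_\B$, written additively, is generated by the letters. Its only relations say that each block has the same sum $z$.

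Two blocks of the same color have one corner, since $b_s$ and $\bar b_t$ then lie in opposite halves of $\bZ_{2n}$. For a blue and a red block, delete all other letters and read the result cyclically as
\[
B_1R_1B_2R_2\cdots B_pR_p,
\]
where the $B_i$ and $R_i$ are the maximal blue and red runs. The corners are the first letters of the $B_i$. By the rule following \eqref{eq:st}, the quotient of the monomials at $B_{i+1}$ and $B_i$ is the character
\[
\delta_i=\textstyle\sum B_i-\sum R_i\in\Lambda .
\]
If there is one corner, the equation is $y=0$, and we discard it together with its variable. If $p=2$, we call the pair a \emph{crossing} with \emph{ratio} $\delta_1=-\delta_2$, defined up to sign. If $p=3$, we call the pair a \emph{triple}.

\begin{dfn}
Let $\zeta\in S$. A \emph{labeling} assigns an element of $S$ to each letter, so that the labels in each block add up to $\zeta$. It defines a homomorphism $\ell\colon\Lambda\to S^{gp}$. A crossing with ratio $\delta$ is \emph{tight} if $\ell(\delta)=0$.
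\end{dfn}

\begin{lem}\label{lem:realization}
Let $Z$ be the universal family of a system of trinomials $(\alpha_{\nu1},\alpha_{\nu2},\alpha_{\nu3})$ on $S$, where $1\le\nu\le r$. Suppose that a labeled diagram has the following properties.
\begin{enumerate}
\item Every pair of blocks has at most three corners. There are $r$ triples, and the $\nu$-th one has $\ell(\delta_1)=\alpha_{\nu2}-\alpha_{\nu1}$ and $\ell(\delta_2)=\alpha_{\nu3}-\alpha_{\nu2}$.
\item The ratio $\delta$ of each crossing satisfies $\ell(\delta)\in S\cup(-S)$.
\item The labels of the letters generate the monoid $S$.
\item The group $K=\ker\ell$ is generated by the ratios of tight crossings and the letters with label $0$.
\end{enumerate}
Then an open subset of $Z_\B$ is isomorphic to the product of $Z$ and a torus, and on it $z$ is $u^\zeta$ times a unit.
\end{lem}
\begin{proof}
Write the equation of each crossing as $y+\chi^\delta y'=0$ with $\ell(\delta)\in S$, where $\chi^\delta$ is the monomial of $\delta$. Invert all the $y'$, the $y$ of the tight crossings, and the letters with label $0$.

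The coordinate ring of the resulting open subset embeds in its localization at $z$. It is generated by the $y'^{\pm1}$, the variables of the triples, and the monomials $\chi^\lambda$ for $\lambda$ in a submonoid $\Sigma\subset\Lambda$. This monoid is generated by the letters, the ratios $\delta$, and the negatives of those among them with label $0$. We have $K\subset\Sigma$ by (4), and $\ell(\Sigma)=S$ by (2) and (3). Thus $\Sigma=\ell^{-1}(S)$, which is isomorphic to $S\oplus K$ because $S^{gp}$ is free.

The variables $y$ of the crossings have been eliminated, and the $y'$ are free. By (1), rescaling the variables of the triples by monomials in $K$ turns their equations into those of $Z$. Finally, $\ell(z)=\zeta$.
\end{proof}

\subsection{Construction of a diagram}
We fix a system of trinomials on $S$. The idea is to record all the data in a single chain $h_0\preceq h_1\preceq\dots\preceq h_L$ in $S$. Any two members of the chain are comparable, so blocks carrying them may cross without violating condition (2).

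Define successively
\[
x_{\nu i}=\alpha_{\nu1}+\alpha_{\nu2}+\alpha_{\nu3}-\alpha_{\nu i}+\sum_{\mu<\nu}(x_{\mu1}+x_{\mu2}+x_{\mu3})\in S .
\]
Then $x_{\nu i}-x_{\nu j}=\alpha_{\nu j}-\alpha_{\nu i}$, and we have two chains
\begin{gather}
x_{11}\preceq x_{21}\preceq\dots\preceq x_{r1},\label{eq:chain1}\\
x_{12}\preceq x_{12}+x_{13}\preceq x_{22}\preceq\dots\preceq x_{r2}\preceq x_{r2}+x_{r3}.\label{eq:chain2}
\end{gather}
Choose generators $g_1,\dots,g_d$ of the monoid $S$. Choose finitely many relations which present the group $S^{gp}$ on these generators, each written as an equality of two sums of generators. Let $\zeta_0$ be the sum of all the generators, of both sides of all the relations, and (if $r>0$) of $x_{r1}+x_{r2}+x_{r3}$.

Let $\zeta\succeq\zeta_0$. We can write $\zeta=w_1+\dots+w_L$ as a sum of generators so that:
\begin{itemize}
\item each member of \eqref{eq:chain1} is the sum of an initial segment of $w_1,\dots,w_L$;
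\item each member of \eqref{eq:chain2} is the sum of a final segment;
\item each generator, and each side of each relation, occurs as a segment.
\end{itemize}
Put $h_i=w_1+\dots+w_i$ for $0\le i\le L$.

In the words below, capital letters are blue and the others are red. Equal letters within one gadget form a block, and subscripts number the letters of a block from left to right. The symbol $[i]$ is an exception. Each occurrence of it is a red letter with label $h_i$, called a \emph{terminal}. It forms a block with its own \emph{head}, a red letter with label $\zeta-h_i$. Our diagram is
\begin{equation}\label{eq:word}
\lt P^0\,\lt P^1\cdots\lt P^L\quad(\text{heads})\quad\lt P^L\cdots\lt P^1\,\lt P^0\quad(\text{gadgets}).
\end{equation}
The two letters $\lt P^i$ form a block with labels $(\zeta-h_i,h_i)$. The heads are listed in the reverse order of their terminals. The gadgets are written one after another and are of two kinds.

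\smallskip
\noindent\emph{Relation gadgets.} For all $i\le j$ and $i'\le j'$ such that $h_j-h_i$ and $h_{j'}-h_{i'}$ are the same element $g$, we take the word
\[
\lt A\ [i]\ \lt p\ \lt A\ \lt B\ \lt p\ [j]\ \lt q\ \lt B\ \lt A\ \lt D\ \lt C\ \lt q\ [i']\ \lt r\ \lt C\ \lt D\ \lt r\ [j']\ \lt D
\]
with labels
\begin{gather*}
\lt A:(h_i,g,\zeta-h_j),\qquad \lt D:(h_{i'},g,\zeta-h_{j'}),\\
\lt B,\lt q:(g,\zeta-g),\qquad \lt p,\lt C,\lt r:(\zeta-g,g).
\end{gather*}

\noindent\emph{Trinomial gadgets.} For each $\nu$, write $x_1,x_2,x_3$ for $x_{\nu1},x_{\nu2},x_{\nu3}$. Choose $i,j,l$ with $h_i=x_1$, $h_j=\zeta-x_2$ and $h_l=\zeta-x_2-x_3$. We take the word
\[
\lt A\ [i]\ \lt B\ [j]\ \lt p\ \lt B\ \lt C\ \lt p\ \lt u\ \lt q\ \lt C\ \lt D\ \lt q\ \lt r\ \lt D\ \lt A\ \lt r\ \lt u\ \lt A\ \lt E\ \lt u\ [l]\ \lt E
\]
with labels
\begin{gather*}
\lt A:(x_1,x_2,\zeta-x_1-x_2),\qquad \lt u:(x_2,x_3,h_l),\qquad \lt E:(h_l,\zeta-h_l),\\
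\lt C,\lt q:(x_2,\zeta-x_2),\qquad \lt B,\lt p,\lt D,\lt r:(\zeta-x_2,x_2).
\end{gather*}

Blocks of the same color do not cross, and all labels lie in $S$.

\begin{prop}\label{prop:diagram}
The labeled diagram \eqref{eq:word} satisfies the hypotheses of Lemma~\ref{lem:realization}.
\end{prop}
\begin{proof}
All pairs with more than one corner are listed in Appendix~\ref{sec:appendix}. Conditions (1) and (2) are read off from that list. Condition (3) holds because $w_i$ is a label in the relation gadget for $(i-1,i,i-1,i)$.

Let $K'\subseteq K$ be the subgroup generated by the ratios of tight crossings and the letters with label $0$. We compute in $\Lambda/K'$. Let $H_i$ be the class of $\lt P^i_2$. Then $H_0=0$, $H_L=z$, and every terminal $[i]$ has class $H_i$.

In a relation gadget, the tight crossings give $\lt A_1=H_i$, $\lt D_1=H_{i'}$ and
\begin{equation}\label{eq:relation}
H_j-H_i=\lt A_2=\lt p_2=\lt B_1=\lt q_1=\lt C_2=\lt r_2=\lt D_2=H_{j'}-H_{i'} .
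\end{equation}
In a trinomial gadget they give $\lt A_1=H_i$, $\lt E_1=\lt u_3=H_l$ and
\[
z-H_j=\lt B_2=\lt p_2=\lt C_1=\lt u_1=\lt q_1=\lt D_2=\lt r_2=\lt A_2 .
\]
Since each block has sum $z$, the $H_i$ generate $\Lambda/K'$.

By \eqref{eq:relation}, the class $H_i-H_{i-1}$ depends only on the generator $w_i$, and these classes satisfy the chosen relations. We obtain a surjection $S^{gp}\to\Lambda/K'$ whose composition with $\ell$ is the identity. Hence $K'=K$.
\end{proof}

\subsection{The universality theorem}
\begin{thm}\label{thm:universality}
Let $Z$ be the universal family of a sparse system on $S$.
\begin{enumerate}
\item There are $k,n$ such that every singularity of $Z$ occurs on $\X(k,2n)$.
\item Suppose that all equations are trinomials, allowing $r=0$. There is $\zeta_0\in S$ with the following property. For each $\zeta\succeq\zeta_0$ there are $k,n$ such that every point of $Z$, with the divisor $u^\zeta=0$, is smoothly equivalent to a point of $\X(k,2n)$, with the divisor $\X_0$.
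\end{enumerate}
\end{thm}
\begin{proof}
We start with (2). At points where $u^\zeta=0$, combine Proposition~\ref{prop:diagram}, Lemma~\ref{lem:realization} and Proposition~\ref{prop:chart}. At the other points $u$ lies in $T_S$, so $Z$ is smooth and there is nothing to prove.

For (1) we reduce to trinomials. Repeating a monomial in an equation multiplies $Z$ by $\bA^1$, so we may assume that each equation has at least three terms. Suppose that $\sum_{i=1}^py_iu^{\alpha_i}=0$ has $p\ge4$ terms. Replace $S$ by $S\oplus\bN$, with new coordinate $v$, and replace this equation by
\[
y_1u^{\alpha_1}+y_2u^{\alpha_2}+y'v=0,\qquad y''v+\sum_{i=3}^py_iu^{\alpha_i}=0 .
\]
Where $y'y''\ne0$, the first equation determines $v$. After rescaling $y_1$ and $y_2$ by $-y''/y'$, the second becomes the original equation. The condition $v\neq0$ defines a dense subset, so it does not affect the closure. Hence $Z\times(\bC^*)^2$ is open in the new universal family, and we conclude by induction.
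\end{proof}

\begin{cor}\label{cor:multiplicities}
Every positive integer is the multiplicity of a component of $\X(k,2n)_0$ for some $k,n$. The variety $\X(k,2n)$ is in general neither normal nor Cohen--Macaulay.
\end{cor}
\begin{proof}
For $S=\bN$ and $r=0$ the construction gives $\zeta_0=1$, and $\zeta=m$ yields multiplicity $m$. For the second statement take $\bC[S]=\bC[s^4,s^3t,st^3,t^4]$.
\end{proof}

\subsection{Projective varieties and orbits}
The \emph{local intersection cohomology} of a variety at a point is the stalk cohomology of its rational intersection complex, normalized to start in degree $0$. It carries a mixed Hodge structure and is invariant under smooth equivalence. If the variety has a small resolution, it is the cohomology of the fiber over the point \cite{GM83,Sa90}.

\begin{thm}\label{thm:varieties}
For every projective variety $W$ there are $k,n$ and a point of $\X(k,2n)$ whose local intersection cohomology is $H^*(W,\bQ)$. For suitable $k,n$, infinitely many singularity types occur on $\X(k,2n)$, and $G^{sp}$ has infinitely many orbits on $X(k,2n)^{sp}$.
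\end{thm}
\begin{proof}
Let $W\subset\bP^{d-1}$ be cut out by a tuple $F^0$ of $r$ forms of degree $e\ge1$. Repeating forms, we may assume $r\ge3d$. Let $P$ be the space of all such tuples. Take $S=\bN^d$, and let each of $r$ equations involve all monomials of degree $e$. The universal family $Z\subset\bA^d\times P$ is the image of
\[
\widetilde Z=\{([v],u,F)\in\bP^{d-1}\times\bA^d\times P: u\in\bC v,\ F(v)=0\}.
\]
This is a vector bundle over $\bP^{d-1}$, of total dimension $\dim P+d-r$. The map $\widetilde Z\to Z$ is a resolution, and its fiber over $(0,F^0)$ is $W$.

If a fiber has positive dimension, then $u=0$ and $F$ has two distinct zeros. Such $F$ form a set of dimension at most $\dim P+2(d-1)-2r$. Its codimension in $Z$ is at least $r-d+2>2(d-1)$. So the resolution is small, and the first statement follows from Theorem~\ref{thm:universality}.

For $d=e=3$ and $r=9$, all plane cubics arise from a single $Z$, hence from a single $\X$. Elliptic curves which are not isogenous have different rational Hodge structures. So infinitely many singularity types occur on $\X$, necessarily at points of $\X_0$.

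By \eqref{eq:iota}, the endomorphisms of $U(z)$ form a vector bundle over $\bA^1$. Its automorphisms therefore form a smooth group scheme. Those preserving the form are the fixed points of an involution, so they form a smooth group scheme $\mathcal G$, with special fiber $G^{sp}$. It acts on $\X$. The action and the projection $\mathcal G\times_{\bA^1}\X\to\X$ are smooth, so points in one $G^{sp}$-orbit are smoothly equivalent.
\end{proof}

\subsection{Other classical types}
For $N=2n$ or $2n+1$, let $\X^{o}(k,N)\subset\Y(k,N)$ be the closure of the locus where $z\ne0$ and $V_0$ is isotropic for the symmetric form $(e_i,e_j)=\delta_{i+j,N+1}$. For $p\le q$, let $\mathcal F(p,q,N)\subset\Y(p,N)\times_{\bA^1}\Y(q,N)$ be the closure of the locus of pairs $(V,V')$ with $z\ne0$ and $V_0\subseteq V_0'$.

\begin{thm}\label{thm:other}
Theorem~\ref{thm:universality}, Corollary~\ref{cor:multiplicities} and the first statement of Theorem~\ref{thm:varieties} hold for each of the series $\X^o(k,2n)$, $\X^o(k,2n+1)$ and $\mathcal F(p,q,2n)$.
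\end{thm}
\begin{proof}
It suffices to prove Proposition~\ref{prop:chart} for configurations which come from diagrams.

In the orthogonal case, the frames and Lemmas~\ref{lem:slice} and~\ref{lem:corners} do not depend on the parity of $N$. The signs in \eqref{eq:isotropy} and \eqref{eq:st} disappear, and there are additional equations for $s=t$. The sets $b_s$ and $\bar b_s$ lie in opposite halves of $\bZ_N$, so $(s,s)$ has one corner $j$. Its equation is $y_j^{ss}=0$, where $y_j^{ss}=2\xi_j^s\xi_{\bar j}^s+\cdots$. We extend the section $\sigma$ by $\xi_{\bar j}^s=\eta_j^{ss}/2$. As $\xi_j^s$ is the only nonzero coordinate of $\xi_j$, this changes no other $y$. So the chart is again $Z_\B$.

For flags, the map $V'\mapsto((V'_{-i})^\perp)_i$ identifies $\Y(q,N)$ with $\Y(N-q,N)$, and it turns incidence into orthogonality. Let $p$ and $N-q$ be the numbers of blue and red blocks. We apply Lemma~\ref{lem:slice} to each color separately and take the fiber product over $\bA^1$. Orthogonality is the vanishing of \eqref{eq:st} for $s$ blue and $t$ red. The equations for blocks of the same color are absent, but they contributed nothing to $Z_\B$.
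\end{proof}

\appendix
\section{Combinatorial data}\label{sec:appendix}
We list all pairs of blocks of the diagram \eqref{eq:word} with more than one corner. A red block with two letters crosses exactly those blue blocks which have letters both between them and outside them. The ratio is a blue run minus the red run following it.

Each $\lt P^i$ crosses the block of each terminal $[j]$. The ratio is $\lt P^i_2-[j]$, with label $h_i-h_j$. Every other pair in the list arises within one gadget.

\smallskip
\noindent\emph{Relation gadget.} The following ten ratios have label $0$:
\begin{gather*}
\lt A_1-[i],\quad \lt A_1+\lt A_2-[j],\quad \lt A_2-\lt p_2,\quad \lt B_1-\lt p_2,\quad \lt B_1-\lt q_1,\\
\lt C_1-\lt q_2,\quad \lt C_1-\lt r_1,\quad \lt D_2-\lt r_2,\quad \lt D_1-[i'],\quad \lt D_1+\lt D_2-[j'].
\end{gather*}
There are four more crossings:
\[
\begin{array}{c|c|c|c|c}
\text{ratio}&\lt A_1+\lt A_2-\lt q_1&\lt B_1-[j]&\lt C_1-[i']&\lt D_1-\lt q_2\\\hline
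\text{label}&h_i&-h_i&\zeta-h_{j'}&h_{j'}-\zeta
\end{array}
\]

\noindent\emph{Trinomial gadget.} The following eleven ratios have label $0$:
\begin{gather*}
\lt A_1-[i],\quad \lt B_1-[j],\quad \lt B_1-\lt p_1,\quad \lt C_1-\lt p_2,\quad \lt C_1-\lt u_1,\quad \lt C_1-\lt q_1,\\
\lt D_1-\lt q_2,\quad \lt D_1-\lt r_1,\quad \lt A_2-\lt r_2,\quad \lt E_1-\lt u_3,\quad \lt E_1-[l].
\end{gather*}
There is one more crossing, with ratio $\lt A_1-[j]$ and label $h_i-h_j$. The pair $(\lt A,\lt u)$ is a triple, with
\begin{align*}
\ell(\delta_1)&=\ell(\lt A_1-\lt u_1)=x_1-x_2=\alpha_{\nu2}-\alpha_{\nu1},\\
\ell(\delta_2)&=\ell(\lt A_2-\lt u_2)=x_2-x_3=\alpha_{\nu3}-\alpha_{\nu2}.
\end{align*}

\end{document}
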